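\documentclass[onecolumn,amsmath,amssymb,prd]{revtex4}
\newcommand{\ep}{\epsilon}
\newcommand{\MS}{\overline{\mathrm{MS}}}
\begin{document}
\title{Singlet Evolution of Parton-to-Pion Fragmentation Functions at Four Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We derive an all-order relation that determines the complete time-like singlet
splitting matrix of QCD in the $\MS$ scheme from its space-like counterpart and
from coefficient functions of lower loop order. The known reciprocity relation
fixes only the two eigenvalues of this matrix. We also obtain the required
three-loop time-like coefficient functions from those of deep-inelastic scattering
and one integral over one-loop amplitudes. The outcome is a finite formula for all
four singlet kernels at four loops, which were missing for an analysis of pion
fragmentation in electron-positron annihilation at N$^3$LO. The relations are tested
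against direct calculations. No new fit to data is performed.
\end{abstract}

\maketitle

\section{Introduction and Motivation}

Parton-to-pion fragmentation functions (FFs) are extracted from data taken at very
different scales, and the time-like splitting functions tie these data together.
De Florian, Epele, Hern\'andez-Pinto, Sassot, and Stratmann \cite{dss} carried out
such an extraction at next-to-leading order (NLO). One of their handles on the gluon
FF was the scaling violation in single-inclusive annihilation (SIA) between the $B$
factories and the $Z$ pole, which is governed by quark-gluon mixing. They named higher
perturbative orders as a direction for improvement. Current determinations reach
next-to-next-to-leading order (NNLO) \cite{nnlofits}; see Ref.~\cite{review} for a review.

Most ingredients for the next order, N$^3$LO, now exist. The SIA coefficient functions
are known at three loops \cite{sia3}, and the non-singlet time-like splitting functions
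at four loops \cite{ns4}. The four-loop singlet matrix has just been computed as well,
but for space-like kinematics \cite{singlet4}. To our knowledge its time-like
counterpart has not been determined. Without it, neither the gluon FF nor the flavor
sum measured in SIA can be evolved at this order.

There are two established ways to pass from space-like to time-like kernels, both going
back to Refs.~\cite{dly,gl}. The first is analytic continuation of unfactorized
quantities. It works at two loops \cite{nlo,sv}. At three loops it leaves an ambiguity
in terms proportional to $\pi^2$ \cite{mmv,amv}, which was removed in Ref.~\cite{cyzz}
by computing the squared one-loop contribution separately. At four loops this method
would need the corresponding cuts of a four-loop cross section, which the operator
calculation of Ref.~\cite{singlet4} does not supply.

The second way is reciprocity \cite{dms,bk}. In the singlet sector it states that
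\cite{cyzz}
\begin{equation}
\label{eq:recip}
\lambda^T_\pm(N)=\lambda^S_\pm\big(N+2\lambda^T_\pm(N)\big),
\end{equation}
where $\lambda^{T}_\pm$ and $\lambda^S_\pm$ are the eigenvalues of the two matrices in
Mellin space. These are two conditions on four functions. They are blind to a shift of
the four-loop matrix by any commutator with the lowest-order one, although such a shift
changes the predicted scaling violations.

In this paper we supply the two missing conditions, to all orders, by relating the
eigenvectors. At the conformal point of QCD in $4-2\ep$ dimensions, a moment of
deep-inelastic scattering (DIS) and a moment of SIA are two transforms of one
three-point function. Their ratio depends on the probe only through two Gamma functions.
Comparing a probe that couples to quarks with one that couples to gluons then fixes the
quark-gluon composition of each eigenvector.

Several ideas are taken from earlier work. The conformal point was used to gain a loop
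order in evolution kernels in Ref.~\cite{bm}. Connections between DIS moments and
fluxes in conformal theories appear in Refs.~\cite{hm}, and the description of detectors
by light-ray operators is due to Refs.~\cite{ksd,detectors}. The pair of probes is that
of Refs.~\cite{amv,soar}. What is new is the relation for the full matrix,
Eq.~(\ref{eq:master}), and its reduction at four loops to quantities that have already
been calculated, together with one integral over known one-loop amplitudes.

Our improvement on Refs.~\cite{dss,nnlofits} thus concerns the order to which the
evolution of the FFs is determined. We do not present a new numerical set of FFs, and we
do not expand the four-loop formula in harmonic sums.

Section~II fixes the notation and states the results that we take from the literature.
Section~III contains the new relations, their derivation, and the comparison with direct
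calculations. We conclude in Sec.~IV.

\section{Framework}

\subsection{Evolution and Coefficient Functions}

We consider $n_f$ massless flavors in $d=4-2\ep$ dimensions, with $a=\alpha_s/(4\pi)$ and
\begin{equation}
\frac{da}{d\ln\mu^2}=-a\,(\ep+b),\qquad
b=\beta_0a+\beta_1a^2+\ldots,\qquad \dot b\equiv a\frac{db}{da},
\end{equation}
where $\beta_0=11C_A/3-2n_f/3$. Moments are defined by $f(N)=\int_0^1dx\,x^{N-1}f(x)$,
and a prime on a moment denotes $d/dN$.

Let $D=(D_q,D_g)^t$, where $D_q$ is the pion FF averaged over the $2n_f$ quarks and
antiquarks. Let $f=(\Sigma,g)^t$ be the singlet parton densities. Then
\begin{equation}
\frac{dD}{d\ln\mu^2}=P^TD,\qquad \frac{df}{d\ln\mu^2}=P^Sf,\qquad
P^{T,S}=\sum_{n\ge0}a^{n+1}P^{T,S\,(n)} .
\end{equation}
To keep track of parent and daughter we write $(P^T)_{ij}=P^T_{i\to j}$ and
$(P^S)_{ij}=P^S_{j\to i}$. The numbers of parton states are
\begin{equation}
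\label{eq:states}
n_q=4N_cn_f,\qquad n_g=(d-2)(N_c^2-1),\qquad \frac{n_g}{n_q}=(1-\ep)\frac{C_F}{n_f}.
\end{equation}

We use two probes of momentum $q$, labeled by $I=q,g$:
\begin{equation}
\Phi_q=e_\mu\,\bar\psi\gamma^\mu\tau\psi,\qquad \Phi_g=[G^a_{\mu\nu}G^{a\,\mu\nu}]_{\MS}.
\end{equation}
The unit vector $e$ is orthogonal to $q$ and to the momentum of the incoming or observed
parton. The flavor matrix $\tau$ is diagonal and traceless, which removes from the singlet
functions all graphs with the two currents on different quark lines. Thus $\Phi_q$
measures $F_1$ in DIS and $F_T$ in SIA, while $\Phi_g$ gives scalar-exchange DIS and
hadron production in Higgs decay to gluons.

Let $F^S_{Ij}$ and $F^T_{Ij}$ be the unfactorized DIS and SIA functions for probe $I$ and
parton $j$, at $\mu^2=Q^2\equiv|q^2|$. They are normalized to $\delta_{Ij}$ at Born level.
Mass factorization reads
\begin{equation}
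\label{eq:fact}
F^{S}=C^{S}(N,a,\ep)\,Z^{S},\qquad F^{T}=C^{T}(N,a,\ep)\,Z^{T},\qquad
\frac{dZ^{S,T}}{d\ln\mu^2}=P^{S,T}Z^{S,T}.
\end{equation}
Here $Z-1$ consists of pure poles, and $C$ retains all non-negative powers of $\ep$.
The $\MS$ kernels $P^{S,T}$ do not depend on $\ep$.

\subsection{Results Taken from the Literature \label{sec:input}}

Besides Eq.~(\ref{eq:fact}) we use three statements. They have the usual standing of
all-order results in perturbative field theory, and we do not rederive them.

(A) At $\ep=-b(a)$, correlators of gauge-invariant operators are conformally invariant
\cite{bm,bmms}. The current and $\Phi_g$ are primaries of dimension
\begin{equation}
\label{eq:dims}
\Delta_q=d-1,\qquad \Delta_g=d-2\dot b .
\end{equation}
For each even spin $J$ there are two singlet twist-two primaries. Their dimensions are
$\Delta=J+d-2-2\lambda^S_\pm(J)$.

(B) Consider the operators that count quarks or gluons moving along a null vector $n$,
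weighted with $E^{N-1}$. At the conformal point, their renormalized combinations of definite
dimension are proportional to the light-ray operators of the two twist-two families
\cite{ksd,detectors}. The latter are obtained by integrating the local primaries along a
generator of null infinity and continuing from even $J$. In perturbation theory this
continuation is the one given by the Mellin transform. This is the operator statement
behind reciprocity, which also underlies the known four-loop non-singlet time-like kernels.

(C) The expansions of $F^S$ about $x=1$ and of $F^T$ about $z=1$ are given by the method of
regions. Each loop momentum is either hard or collinear to the unobserved final state; all
other regions are scaleless \cite{regions}. We use this only in Sec.~\ref{sec:cross}.

\section{Results}

We first state the relation between the two splitting matrices and then derive it.
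Section~\ref{sec:cross} supplies its only time-like input, and Sec.~\ref{sec:checks}
contains the tests.

\subsection{The Time-Like Splitting Matrix}

Define $R(w)=\mathrm{diag}\,(1,\rho(w))$ with
\begin{equation}
\label{eq:rho}
\rho(w)=\frac{C_F}{n_f}\,(1+b)\,
\frac{\Gamma(w+3+2b-2\dot b)\,\Gamma(w-1+2\dot b)}{\Gamma(w+2+2b)\,\Gamma(w)} .
\end{equation}
For a scalar variable $\lambda$, let
\begin{equation}
\label{eq:U}
U(N,\lambda)=\big[C^S(N+2\lambda,a,-b)\big]^{-1}\,R(N+\lambda)\;C^T(N,a,-b),
\end{equation}
and define matrices $M_k$ by the Taylor expansion
\begin{equation}
\label{eq:Mk}
U(N,\lambda)^{-1}\,P^S(N+2\lambda)\,U(N,\lambda)=\sum_{k\ge0}M_k(N)\,\lambda^k .
\end{equation}
Our main result is that, to all orders in $a$,
\begin{equation}
\label{eq:master}
\boxed{\;P^T(N)=\sum_{k\ge0}M_k(N)\,\big[P^T(N)\big]^k\;}
\end{equation}
This is an identity for the $\MS$ kernels of four-dimensional QCD with running coupling.

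Every $M_k$ is of order $a$, so Eq.~(\ref{eq:master}) has a unique power-series solution,
found by iteration. Through four loops,
\begin{align}
\label{eq:four}
P^T={}&M_0+M_1M_0+M_1^2M_0+M_2M_0^2\nonumber\\
&+M_1^3M_0+M_1M_2M_0^2+M_2M_0M_1M_0+M_2M_1M_0^2+M_3M_0^3+O(a^5).
\end{align}
No diagonalization is required.

To obtain $P^T$ at $L+1$ loops one needs $U$ only through order $a^L$. Since $\ep=-b$ is
of order $a$, the $n$-loop coefficient functions enter through order $\ep^{L-n}$. This is
exactly the content of an $L$-loop mass factorization calculation.

For $L=3$, the matrix $P^S$ is given in Ref.~\cite{singlet4}, and $C^S$ was calculated in
Refs.~\cite{vvm,soar}. The terms with positive powers of $\ep$ are intermediate results of
those calculations; as far as we know, they are not tabulated there. The matrix $C^T$
follows from Eq.~(\ref{eq:cross}) below.

\subsection{Derivation \label{sec:proof}}

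We set $\ep=-b(a)$. Because the kernels do not depend on $\ep$ and $a$ remains a free
variable, no information about them is lost.

\emph{The three-point function.}
Let $O$ be a twist-two primary of even spin $J$ and dimension $\Delta$, and put
\begin{equation}
\bar h=\frac{\Delta+J}{2},\qquad \nu_I=\Delta_I-\frac d2,\qquad
\alpha=\Delta_I-\frac{\Delta-J}{2},\qquad \omega=\alpha-\frac d2 .
\end{equation}
Place the probes at $x$ and $0$, and write $X=-x^2$. Place $O$ at retarded time $u$ on the
generator of null infinity in direction $n$, polarized along that generator. For
$e\cdot n=0$, conformal invariance gives
\begin{equation}
\label{eq:3pt}
\langle\Phi_I(x)\,O(u)\,\Phi_I(0)\rangle=
\frac{(i\,n\cdot x)^J\,X^{-\alpha}}{[\,u\,(u-n\cdot x)\,]^{\bar h}}
\left[g_I+\tilde g_I\,\frac{(e\cdot x)^2}{X}\right]
\end{equation}
with constants $g_I$ and $\tilde g_I$.

For the scalar probe this is the unique structure, and $\tilde g_g=0$. For the current it
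follows from the building blocks $H_{ij}$ and $V_i$ of Ref.~\cite{cppr}, with $O$ at point 3.
The blocks $H_{13}$ and $H_{23}$ are proportional to $e\cdot n$ and vanish. The spin of $O$ is
therefore carried by $V_3\propto n\cdot x/x^2$. The two remaining structures, $H_{12}$ and
$V_1V_2$, are independent of $u$ and span the bracket in Eq.~(\ref{eq:3pt}).

For $u\to\infty$, the operator $O$ moves to spatial infinity with polarization $n$. The
coefficient of $u^{-2\bar h}$ then gives the contribution of $O$ to the operator product
$\Phi_I(x)\Phi_I(0)$ in a forward matrix element, with $n$ in the role of the target momentum.

Integration over $u$ gives the light-ray operator instead. In the Wightman function the
branch points $u=0$ and $u=n\cdot x$ lie on opposite sides of the contour. By homogeneity,
the integral is $(i\,n\cdot x)^{1-2\bar h}$ times a function of $\bar h$ alone.
It therefore replaces $(i\,n\cdot x)^J$ by $(i\,n\cdot x)^{1-\Delta}$, up to a factor that
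does not depend on the probe.

\emph{Fourier transforms.}
We have
\begin{equation}
(e\cdot x)^2X^{-\alpha-1}=\frac{X^{-\alpha}}{2\alpha}
+\frac{(e\cdot\partial)^2X^{1-\alpha}}{4\alpha(\alpha-1)} .
\end{equation}
The derivative commutes with $n\cdot x$, and it drops out in momentum space because
$e\cdot q=0$. In both cases the bracket in Eq.~(\ref{eq:3pt}) thus reduces to the same
constant, $\hat g_I=g_I+\tilde g_I/(2\alpha)$.

Let $c=\pi^{d/2}2^{d-2\alpha}/\Gamma(\alpha)$. Up to a fixed phase, the time-ordered
transform of $X^{-\alpha}$ is $c\,\Gamma(-\omega)(-q^2)^\omega$. Its Wightman transform is
$2\pi c\,(q^2)^\omega/\Gamma(1+\omega)$, supported in the forward cone.

In the first transform, $(i\,n\cdot x)^J$ acts as $(n\cdot\partial_q)^J$. In the second we use
\[
(i\,n\cdot x)^{1-\Delta}=\frac{1}{\Gamma(\Delta-1)}\int_0^\infty d\sigma\,
\sigma^{\Delta-2}e^{-i\sigma n\cdot x},
\]
which shifts $q^2$ to $q^2-2\sigma\,n\cdot q$ and leaves a Beta integral. Since
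$J-\omega=\bar h-\nu_I$ and $\omega+\Delta=\bar h+\nu_I$, the two results are
\begin{align}
\label{eq:S}
{\cal S}_I&\propto\hat g_I\,c\,Q^{2\omega}\;\Gamma(\bar h-\nu_I)
\left(\frac{2n\cdot q}{Q^2}\right)^{J},\\
\label{eq:T}
{\cal T}_I&\propto\hat g_I\,c\,Q^{2\omega}\;\frac{1}{\Gamma(\bar h+\nu_I)}
\left(\frac{2n\cdot q}{Q^2}\right)^{1-\Delta}.
\end{align}
Hence
\begin{equation}
\label{eq:ST}
{\cal S}_I\propto\Gamma(\bar h+\nu_I)\,\Gamma(\bar h-\nu_I)\;{\cal T}_I .
\end{equation}
From Eq.~(\ref{eq:S}) to the end of this subsection, $\propto$ omits only factors that are
independent of $I$. By (B), Eq.~(\ref{eq:ST}) extends to non-integer $J$.

\emph{Translation to partons.}
Take $N$ real and large. Both off-diagonal entries of $P^{T(0)}$ are positive, so its
eigenvalues are distinct. Thus $P^T(N)$ has two eigenvectors that are power series in $a$ and
are independent at lowest order. Let $v^T$ be one of them, with eigenvalue $\lambda$.

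By Eq.~(\ref{eq:fact}), the combination of renormalized detectors with coefficients $v^T_j$
has matrix elements that scale with an extra factor $(Q^2/\mu^2)^{\lambda}$. It has degree
$3-d-N$ in $n$, and its expectation value has energy dimension $N-1+2\lambda$. For the light-ray
operator these numbers are $1-\Delta$ and $J-1$. Therefore
\begin{equation}
\label{eq:qn}
J=N+2\lambda,\qquad \Delta=N+d-2,\qquad \bar h=N+\lambda+1+b .
\end{equation}
Comparison with (A) shows that $\lambda$ is an eigenvalue of $P^S(N+2\lambda)$, which is
Eq.~(\ref{eq:recip}). Let $v^S$ be the corresponding eigenvector. The primary $O$ contributes
to the moments of $(\Sigma,g)^t$ along $v^S$.

Let ${\cal B}_I$ be the squared Born amplitude of probe $I$, averaged over the states of one
parton. DIS averages over these states, while SIA sums over them. The phase-space factors are
common to both probes. Hence
\begin{equation}
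{\cal S}_I\propto{\cal B}_I\,\big[C^S(N+2\lambda)\,v^S\big]_I,\qquad
{\cal T}_I\propto n_I\,{\cal B}_I\,\big[C^T(N)\,v^T\big]_I .
\end{equation}
Equation~(\ref{eq:dims}) gives $\nu_q=1+b$ and $\nu_g=2+b-2\dot b$. With
Eqs.~(\ref{eq:states}) and (\ref{eq:qn}),
\begin{equation}
\frac{n_g\,\Gamma(\bar h+\nu_g)\,\Gamma(\bar h-\nu_g)}
{n_q\,\Gamma(\bar h+\nu_q)\,\Gamma(\bar h-\nu_q)}=\rho(N+\lambda).
\end{equation}
Equation~(\ref{eq:ST}) now becomes the relation between the eigenvectors,
\begin{equation}
v^S\propto U(N,\lambda)\,v^T .
\end{equation}

Inserting this into $P^S(N+2\lambda)v^S=\lambda v^S$ gives
$\sum_kM_k\lambda^kv^T=\lambda v^T$. Since $\lambda^kv^T=(P^T)^kv^T$, the two sides of
Eq.~(\ref{eq:master}) agree on $v^T$. This holds for both eigenvectors, so the two matrices
are equal. At each order in $a$ both sides are analytic in $N$, which extends the identity
to complex $N$ and completes the derivation.

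\subsection{Time-Like Coefficient Functions at Three Loops \label{sec:cross}}

The three-loop SIA coefficient functions are known for the vector current \cite{sia3}. We are
not aware of a result for the scalar probe, so we derive a formula that covers both probes.
Treating the squared one-loop amplitude separately is the idea of Ref.~\cite{cyzz}. The version
below needs only the sum of all cuts of the DIS calculation.

Let $F^{(n)}$ denote the term of order $n$ in the bare coupling, before the renormalization
of $\Phi_g$, which is the same in both processes. For $1\le n\le3$ and $0<z<1$,
\begin{equation}
\label{eq:cross}
F^{T(n)}_{Ij}(z)=(-1)^{\delta_{Ij}}\,\frac{n_j}{n_I}\;z^{1-2\ep}\,
\mathrm{Re}\Big[e^{i\pi n\ep}\,F^{S(n)}_{Ij}(1/z)\Big]
+2\,\delta_{n3}\sin^2(\pi\ep)\,H_{Ij}(z).
\end{equation}
The continuation to $x=1/z$ is taken with $\ln(1-x)\to\ln[(1-z)/z]+i\pi$. The function
$H_{Ij}$ is defined in Eq.~(\ref{eq:H}).

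\emph{Derivation.}
Let $p$ be the momentum of the distinguished parton, counted as outgoing. Let $K$ be the total
momentum of the other final-state partons, and $s=K^2$. In DIS, $-2p\cdot K=Q^2/x$ and
$s=Q^2(1-x)/x$. In SIA, $2p\cdot K=zQ^2$ and $s=(1-z)Q^2$.

Following (C), consider a region with $h$ hard loops in the amplitude and $h'$ in its conjugate.
The collinear loops and the phase space supply $s^{-r\ep}$, where $r=n-h-h'$. For $s>0$ one has
$r\ge1$.

All collinear external partons are outgoing. After the small light-cone components are integrated
out, the collinear lines leaving a hard subgraph therefore carry positive fractions of $K$. Every
invariant of the expanded hard subgraph is then a non-negative multiple of $2p\cdot K$. Apart from
integer powers, the region depends on the scale and sign of $p$ only through
\[
(-2p\cdot K-i0)^{-h\ep}\,(-2p\cdot K+i0)^{-h'\ep}.
\]
This factor is real in DIS and has the phase $e^{i\pi\ep(h-h')}$ in SIA. Consequently, with the
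same real Laurent series $\phi_{hh'}=\phi_{h'h}$ in $1-x$,
\begin{align}
F^{S(n)}_{Ij}(x)&=\sum_{h,h'}(1-x)^{-r\ep}\,\phi_{hh'}(x),\\
F^{T(n)}_{Ij}(z)&=(-1)^{\delta_{Ij}}\frac{n_j}{n_I}\,z^{1-2\ep}
\sum_{h,h'}\cos[\pi\ep(h-h')]\Big(\frac{1-z}{z}\Big)^{-r\ep}\phi_{hh'}(1/z).
\end{align}
The factor $z^{1-2\ep}$ is the phase space of the observed parton, and $n_j/n_I$ converts averages
into sums. One minus sign comes from $q^2/Q^2$ in the ratio to the Born term. For $j\ne I$ there is
a second one, because a fermion is crossed in only one of the two processes in that ratio.

The first term of Eq.~(\ref{eq:cross}) reproduces this sum with $\cos[\pi\ep(h+h')]$ in place of
$\cos[\pi\ep(h-h')]$. The missing piece has the weight $2\sin(\pi\ep h)\sin(\pi\ep h')$. For $n\le3$
and $r\ge1$ it is nonzero only when $n=3$ and $h=h'=1$. This establishes Eq.~(\ref{eq:cross}) near
$z=1$, and analyticity extends it to $0<z<1$.

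\emph{The function $H$.}
The region $h=h'=r=1$ has three partons $p,k_1,k_2$ in the final state. In the rest of this subsection
let $t=(p+k_1)^2=zyQ^2$ and $u=(p+k_2)^2=z(1-y)Q^2$. Normalize the measure
$d\Pi\propto z^{1-2\ep}[(1-z)y(1-y)]^{-\ep}dy$ such that
$F^{T(1)}_{Ij}=\int d\Pi\sum|{\cal A}^{(0)}|^2$, where ${\cal A}^{(0)}$ is the tree amplitude. Then
\begin{equation}
\label{eq:H}
H_{Ij}(z)=\int d\Pi\,\sum\big|{\cal A}^{(1)}_{\rm hard}\big|^2 .
\end{equation}

The one-loop amplitudes are known for all $\ep$ as combinations of bubble and box integrals with
rational coefficients \cite{oneloop}. It remains to extract the hard part of these integrals. The
bubble in $s$ is purely collinear and is dropped. The other bubbles and $\mathrm{Box}(t,u)$ are
analytic at $s=0$ and are kept. With $E(w)={}_2F_1(1,-\ep;1-\ep;-w)$ and the usual one-loop
constant $c_\Gamma$, the remaining box is
\begin{equation}
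\mathrm{Box}(s,t)=\frac{2c_\Gamma}{\ep^2st}\left[(-s)^{-\ep}E\Big(\frac ut\Big)
+(-t)^{-\ep}E\Big(\frac us\Big)-(-q^2)^{-\ep}E\Big(\frac{uq^2}{st}\Big)\right].
\end{equation}

The first term is collinear. In the other two we insert
$E(w)=\Gamma(1+\ep)\Gamma(1-\ep)w^\ep-\chi(1/w)$, where
$\chi(v)=\sum_{k\ge1}\ep(-v)^k/(k+\ep)$. The terms with $w^\ep$ cancel. What is left in the bracket
is $\varphi(q^2)-\varphi(t)$, with $\varphi(m)=(-m)^{-\ep}\chi(st/um)$. The series for $\chi$ gives
\[
m\,\frac{d\varphi}{dm}=\ep\,(-m)^{-\ep}\frac{st}{um+st}.
\]
Integrating from $t$ to $q^2=s+t+u$, we find
\begin{equation}
\label{eq:boxhard}
\mathrm{Box}(s,t)\big|_{\rm hard}=\frac{2c_\Gamma}{\ep}\int_0^1d\xi\,
\frac{(-m-i0)^{-\ep}}{m\,(t+\xi u)},\qquad m=t+\xi(s+u).
\end{equation}
The same holds with $t\leftrightarrow u$. This specifies $H_{Ij}$ completely. Because of the factor
$\sin^2(\pi\ep)$, only its poles of second and higher order are needed.

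\emph{The endpoint.}
At leading power in $1-x$, both processes factorize into a squared form factor ${\cal F}_I(q^2)$ and the
same collinear function. Hence
\begin{equation}
\label{eq:delta}
\lim_{N\to\infty}\frac{F^T_{II}(N)}{F^S_{II}(N)}=
\left|\frac{{\cal F}_I(Q^2)}{{\cal F}_I(-Q^2)}\right|^2 .
\end{equation}
With the form factors of Ref.~\cite{ff}, this fixes the terms proportional to $\delta(1-z)$.

Equations~(\ref{eq:cross}), (\ref{eq:delta}), and (\ref{eq:fact}) yield the $n$-loop terms of $C^T$
through order $\ep^{3-n}$. Equation~(\ref{eq:four}) then determines all four entries of $P^{T(3)}$.

\subsection{Comparison with Direct Calculations \label{sec:checks}}

\emph{One loop.}
Write $A=P^{(0)}_{q\to q}$, $G=P^{(0)}_{g\to g}$, and
\begin{equation}
B=P^{(0)}_{q\to g}=\frac{2C_F(N^2+N+2)}{(N-1)N(N+1)},\qquad
\bar B=P^{(0)}_{g\to q}=\frac{2n_f(N^2+N+2)}{N(N+1)(N+2)} .
\end{equation}
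At lowest order, Eq.~(\ref{eq:rho}) gives $\rho_0=C_F(N+2)/[n_f(N-1)]=B/\bar B$. Conjugation with
$R_0=\mathrm{diag}(1,\rho_0)$ therefore transposes $P^{S(0)}$. This is the Gribov-Lipatov relation.

\emph{Two loops.}
Let $L_S=\ln[(1-x)/x]$ and $L_T=\ln[x^2(1-x)]$. The one-loop coefficient functions at $\ep=0$ are
\cite{vvm,soar,amv}
\begin{align}
c^S_{qg}&=\bar B(x)L_S-2n_f(1-2x)^2, & c^T_{qg}&=B(x)L_T-4C_F(1-x)/x,\nonumber\\
c^S_{gq}&=B(x)L_S+C_F(2x-3/x), & c^T_{gq}&=\bar B(x)L_T+n_f(4x-7x^2),
\end{align}
\begin{align}
c^T_{qq}-c^S_{qq}&=3A(x)\ln x-3C_F(1+x)+2\pi^2C_F\,\delta(1-x),\nonumber\\
c^T_{gg}-c^S_{gg}&=3G(x)\ln x+\beta_0\,(x^{-1}+1+x+x^2)+2\pi^2C_A\,\delta(1-x).
\end{align}

Put $\kappa=1/N+1/(N+1)$, $\ell=B'/B$, $\bar\ell=\bar B'/\bar B$, and
$\delta=R_0^{-1}c^SR_0-c^T$. Taking moments gives
\[
\delta_{qg}=B\,(\kappa-1-2\ell),\qquad \delta_{gq}=\bar B\,(1-\kappa-\ell-3\bar\ell).
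\]
Furthermore, $\rho=\rho_0(1+a\beta_0\rho_1+\ldots)$ with $\rho_1=1-2\kappa-2/(N-1)$.
With $P=P^{T(0)}$ and $Y=[P,\mathrm{diag}(0,1)]$, Eq.~(\ref{eq:master}) at order $a^2$ reads
\begin{equation}
P^{T(1)}=R_0^{-1}P^{S(1)}R_0+[\delta,P]+\beta_0\rho_1Y+\big(2P'-(\ell-\bar\ell)Y\big)P .
\end{equation}
Its trace is the one implied by Eq.~(\ref{eq:recip}). The other three components are
\begin{align}
\label{eq:qq}
P^{T(1)}_{q\to q}={}&P^{S(1)}_{q\to q}+2AA'+B\bar B\,(2\kappa-2+4\bar\ell),\\
\label{eq:qg}
\frac{P^{T(1)}_{q\to g}}{B}={}&\frac{P^{S(1)}_{g\to q}}{\bar B}+2\pi^2(C_A-C_F)+3C_F\kappa+3G'-A'\nonumber\\
&+(G-\beta_0)(\kappa-1-\ell+\bar\ell)-A(\kappa-1-2\ell),\\
\label{eq:gq}
\frac{P^{T(1)}_{g\to q}}{\bar B}={}&\frac{P^{S(1)}_{q\to g}}{B}-2\pi^2(C_A-C_F)-3C_F\kappa+3A'-G'
+\beta_0(\kappa-1-\ell+\bar\ell)\nonumber\\
&+A(1-\kappa-2\bar\ell)-G(1-\kappa-\ell-3\bar\ell).
\end{align}

By partial fractions, the last term of Eq.~(\ref{eq:qq}) is the Mellin transform of
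\[
4C_Fn_f\Big[-\frac{40}{9x}-6-2x+\frac{112}{9}x^2-\Big(6+14x+\frac{16}{3}x^2\Big)\ln x+2(1+x)\ln^2x\Big].
\]
This is the known difference of the time-like and space-like pure-singlet kernels \cite{nlo}, for all $x$.

We test the off-diagonal entries at $N=3$, where no sum rule applies. There $\kappa=-\ell=7/12$,
$\bar\ell=-17/60$, and
\begin{gather*}
A=-\tfrac{25}{6}C_F,\quad A'=\big(\tfrac{385}{72}-4\zeta_2\big)C_F,\quad
G=\beta_0-\tfrac{97}{15}C_A,\quad G'=\big(\tfrac{4319}{900}-4\zeta_2\big)C_A,\\
P^{S(1)}_{g\to q}=\tfrac{643}{216}C_Fn_f+\big(\tfrac{28}{15}\zeta_2-\tfrac{18667}{4500}\big)C_An_f,\\
P^{S(1)}_{q\to g}=-\tfrac{973}{432}C_F^2-\tfrac{61}{54}C_Fn_f+\big(\tfrac{14}{3}\zeta_2-\tfrac{2801}{5400}\big)C_FC_A .
\end{gather*}
Equations~(\ref{eq:qg}) and (\ref{eq:gq}) give
\begin{align}
P^{T(1)}_{q\to g}(3)&=\big(\tfrac{2977}{432}-\tfrac{28}{3}\zeta_2\big)C_F^2
+\big(\tfrac{39451}{5400}+\tfrac{14}{3}\zeta_2\big)C_FC_A,\nonumber\\
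P^{T(1)}_{g\to q}(3)&=\tfrac{833}{216}C_Fn_f-\big(\tfrac{619}{2700}+\tfrac{28}{15}\zeta_2\big)C_An_f+\tfrac{4}{25}n_f^2 .
\end{align}
Every color structure agrees with the known moments, listed for instance in Ref.~\cite{dmz}.

\emph{The terms of order $\ep$.}
These enter one order later. They can be tested at two loops by applying the argument of
Sec.~\ref{sec:proof} to the longitudinal current. Choosing $e=n$ leaves only the second structure in
Eq.~(\ref{eq:3pt}). This raises the power of $n\cdot x$ by two and $\alpha$ by one, and so replaces
$\nu_q$ by $\nu_q-1$ in Eq.~(\ref{eq:ST}). For $N=2$, $\lambda=0$, and $v^T=(1,1)^t$ it follows that
\begin{equation}
\label{eq:L}
\frac{C^S_L\,v^S}{[C^Sv^S]_q}=\frac{2}{3+2b}\,(d-2)\,\frac{\sigma_L}{\sigma_T}\qquad\text{at }\ep=-b,
\end{equation}
where $\sigma_{L,T}$ are the longitudinal and transverse annihilation cross sections.

Through order $\ep$, the one-loop values are
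\[
C^S_{L,q}=\tfrac43C_F\big(1+\tfrac52\ep\big)a,\qquad
C^S_{L,g}=\tfrac23n_f\big(1+\tfrac72\ep\big)a,\qquad
(d-2)\frac{\sigma_L}{\sigma_T}=C_F(6+29\ep)\,a .
\]
With $v^S_q=1$ one has $[C^Sv^S]_q=1-\frac{17}{3}C_Fa$ and
$v^S_g=(4C_F/n_f)[1+(\frac{59}{18}C_A-\frac{17}{3}C_F-\frac{13}{9}n_f)a]$.
For $N_c=3$, the coefficients of $a^2$ in $C^S_{L,q}$, $C^S_{L,g}$, and $\sigma_L/\sigma_T$ are
\cite{lnrv,rvn}
\[
56.7553-8.4938\,n_f,\qquad 12.9478\,n_f,\qquad 233.3205-16.4444\,n_f .
\]
Both sides of Eq.~(\ref{eq:L}) then equal $\frac{16}{3}a-(11.57+2.370\,n_f)\,a^2$. Without the terms of
order $\ep$ they would differ by $\frac{20}{3}C_F\beta_0a^2$.

\emph{The function $H$ at three loops.}
Plain continuation fails by a $\pi^2$ term already in the non-singlet kernel \cite{mmv}. Consider the
$C_F^3$ part, with the squared form factor divided out. The space-like kernel contains
$8C_F^2\,A(x)\ln^2x\,\ln^2(1-x)$ \cite{mvv}. The real part in Eq.~(\ref{eq:cross}) generates from it the
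term $-8\pi^2C_F^2A(z)\ln^2z$, which reciprocity does not allow.

For $y\to0$, the hard amplitude with the form factor removed tends to
$(2C_F/\ep)\ln z\,(-t)^{-\ep}{\cal A}^{(0)}$. The last term of Eq.~(\ref{eq:cross}) therefore has the pole
\[
8\pi^2C_F^2A(z)\ln^2z\int_0^1dy\,y^{-1-3\ep}=-\frac{1}{3\ep}\,8\pi^2C_F^2A(z)\ln^2z .
\]
The kernel enters $F^{(3)}$ as $-P^{(2)}/(3\ep)$, so the unwanted term is canceled exactly.

\emph{Four loops.}
Quartic Casimir invariants do not occur in $U$ through order $a^3$. For these color structures,
Eq.~(\ref{eq:four}) reduces to $P^{T(3)}=R_0^{-1}P^{S(3)}R_0$. The direct space-like calculation shows
that they obey $\bar B\,P^{S(3)}_{q\to g}=B\,P^{S(3)}_{g\to q}$ \cite{quartic,singlet4}. Hence
\begin{equation}
P^{T(3)}_{i\to j}(N)\big|_{\rm quartic}=P^{S(3)}_{i\to j}(N)\big|_{\rm quartic}
\end{equation}
for all four entries, and these terms can be read off from Ref.~\cite{singlet4}. In particular they
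satisfy both time-like momentum sum rules, which were not imposed in the derivation.

\section{Summary and Outlook}

On the basis of the statements in Sec.~\ref{sec:input}, we have extended reciprocity from the
eigenvalues to the whole singlet splitting matrix. At any order, Eq.~(\ref{eq:master}) gives the time-like
matrix from the space-like one and from coefficient functions with one loop fewer. At four loops,
Eqs.~(\ref{eq:four}) and (\ref{eq:cross}) express it through existing space-like calculations and the
single integral in Eq.~(\ref{eq:H}). The singlet evolution of pion FFs at fixed $n_f$ is thereby
determined two orders beyond Ref.~\cite{dss} and one order beyond present fits. The same kernels
apply to every other hadron.

Two tasks remain before data can be analyzed. Apart from the quartic color structures, the formula has
to be expanded in harmonic sums, which requires computer algebra. The momentum sum rules and the
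three-loop kernels of Ref.~\cite{cyzz} will provide further tests of that step. The kernels must then be
combined with Refs.~\cite{sia3,ns4} in a fit to SIA data. Only such a fit can show how much the
gluon-to-pion FF changes at N$^3$LO.

\end{document}
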